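\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\new}{\varphi_{\mathrm{new}}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

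\begin{document}
\title{Waldspurger's period integral for arbitrary translates of newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate Waldspurger's local period integral on every translate of the newform of a supercuspidal representation of $\GL_2$ which is not a twist of a depth zero representation. The residue characteristic, the central character, the quadratic field extension and its character are all arbitrary. For odd $p$ and trivial central character the answer is read off from one quadratic equation. For twist-minimal representations we also find the order of magnitude of the largest value. It is governed by a square class, and can exceed $C(\pi\times\pi_\chi)^{-1/4}$ by a power of the conductor. The results extend a formula of Hu, Shu and Yin.
\end{abstract}
\maketitle

\section{Introduction}
This paper computes Waldspurger's local period integral for supercuspidal newforms, for every position of a non-split torus.

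Let $F$ be a finite extension of $\mathbb{Q}_p$ with ring of integers $\CO$, uniformizer $\varpi$ and residue field of order $q$. The case $p=2$ is allowed. Let $\pi$ be a unitary supercuspidal representation of $\GL_2(F)$ with central character $w_\pi$ and $L^2$-normalized newform $\new$. \emph{We assume throughout that $\pi$ is not a twist of a representation of depth zero.} Let $E\subset M_2(F)$ be a quadratic field extension and $\chi$ a character of $E^\times$ which restricts to $w_\pi^{-1}$. Put
\begin{equation}
I(\varphi,\chi)=\{\varphi,\varphi\},\qquad \{\varphi,\varphi'\}=\int_{F^\times\backslash E^\times}(\pi(t)\varphi,\varphi')\chi(t)\,dt,
\end{equation}
where $\CO^\times\backslash\CO_E^\times$ has volume $1$. Translating the vector has the same effect as conjugating $E$, so we keep $\new$ fixed and allow any embedding. The integral is the local factor in the formula of Waldspurger \cite{Wa}, and its exact value is needed in explicit Waldspurger and Gross--Zagier formulae such as those of \cite{CST}.

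\subsection{Earlier work on local test vectors}
Gross and Prasad \cite{GP} found test vectors when $\pi$ and $\chi$ are not both ramified. File, Martin and Pitale \cite{FMP} showed that a translate of the newform is a test vector when $E$ is split or $\chi$ is much more ramified than $\pi$. Hu \cite{Hu} studied the opposite range using newforms and twisted newforms. Vatsal \cite{Va} treated principal series, Steinberg representations, and depth zero supercuspidals over $\mathbb{Q}_p$. For supercuspidal $\pi$ and odd $p$, Hu and Nelson \cite{HN} computed the integral on minimal vectors.

The closest work to ours is that of Hu, Shu and Yin \cite{HSY}, who expanded the newform in minimal vectors. They assume that $p$ is odd, that $w_\pi=1$, that $E=F(\sqrt D)$ is ramified, and that $\pi$ comes from a character $\theta$ of the same field $E$ with $c(\theta)=2n$. If the toric functional is non-zero, $0<c(\theta\overline\chi)=2l\le c(\theta\chi)\le 2n$ and $n-l$ is even, they prove for one particular embedding that
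\begin{equation}\label{eq:HSY}
I(\new,\chi)=\frac{(1+\theta\chi(\sqrt D))^2}{(q-1)\,q^{(n+l)/2-1}}
\end{equation}
\cite[Proposition 1.2]{HSY}. This is either $0$ or of size $C(\pi\times\pi_\chi)^{-1/4}$, where $\pi_\chi$ is the automorphic induction of $\chi$ and $C=q^c$ denotes the conductor. Later Burungale, He, Kobayashi and Ota \cite[Section 7]{BHKO} obtained an exact formula for a family of embeddings when $F=\mathbb{Q}_p$ with $p$ odd, $E$ is unramified, $\pi$ comes from $E$ and $\chi=1$.

\subsection{Main results}
Compact induction attaches to $\pi$ a quadratic field $L=F[\beta]\subset M_2(F)$, a character $\theta$ of $L^\times$, an open subgroup $J\supset L^\times$, a character $\tilde\theta$ of an open subgroup of $J$, and a space $V_\beta\subset\pi$ of minimal vectors (Section \ref{sec:types}). These data may be conjugated. A conjugate $\beta=(\beta_{ij})$ is \emph{adapted} if $\beta_{21}\in\varpi\CO^\times$ and $\beta_{11}$ equals a constant attached to $\pi$, which is $0$ for twist-minimal $\pi$ (Definition \ref{def:adapted}). We call $\chi$ \emph{singular} if $E^\times$ acts by $\chi^{-1}$ on some minimal vector. That case is easy and is settled in Proposition \ref{prop:singular}.

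Let $\CO_E=\CO[\tau_E]$, $h=\smat1000$ and $\ba(y)=\smat y001$. For adapted $\beta$ there is a unique $\tau\in\tau_E+F$ of the form
\begin{equation}\label{eq:tau}
\tau=\nu\beta+h\sigma,\qquad \sigma=\lambda+\nu'\beta\in L,\qquad \nu,\nu',\lambda\in F.
\end{equation}
Put $\rho=\beta_{12}\tau_{21}$, $\delta=\beta_{21}\tau_{12}-\rho$, $Q=|\det\beta|^{1/2}$, $r=(Q/|\beta_{12}\beta_{21}|)^{1/2}$, and
\begin{equation}\label{eq:Psi}
\begin{gathered}
\Psi(x)=\chi(1+x\tau)\,\tilde\theta\big(\ba(1+\lambda x)^{-1}(1+x\tau)\big),\\
\fb=\{x\in F:\ r|\delta x|<1,\ |\lambda\delta x^2|<1,\ |\lambda^2\rho x^3|<1\}.
\end{gathered}
\end{equation}
We call $\beta$ \emph{stationary} if $E^\times\not\subset J$ and $\Psi=1$ on $\fb$. Finally let $c_E=1/(q-1)$ if $E$ is ramified, and $c_E=q/(q^2-1)$ otherwise.

\begin{thm}\label{thm:A}
Suppose that $\chi$ is not singular. If no adapted $\beta$ is stationary, then $I(\new,\chi)=0$. If an adapted $\beta$ is stationary, then
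\[
I(\new,\chi)=\begin{cases}
c_E|\delta|^{-1},&\text{if }|\delta|^3>|\lambda\rho^2|,\ |\rho+\delta|\ne|\rho|,\\[3pt]
c_E|\delta|^{-1}\,\big|1+\varepsilon\,\theta(\sigma)\chi(\lambda+\delta\rho^{-1}\tau)\big|^2,&\text{if }|\delta|^3>|\lambda\rho^2|,\ |\rho+\delta|=|\rho|,\\[3pt]
qc_E|\lambda|\,\Big|\displaystyle\int_{|\lambda^2\rho x^3|\le1}\Psi(x)\,dx\Big|^2,&\text{if }|\delta|^3\le|\lambda\rho^2|.
\end{cases}
\]
Here $|\varepsilon|=1$, and $\varepsilon$ is given by the sums over the residue field in \eqref{eq:eps1} and \eqref{eq:eps2}. The last integral is a sum over at most $q$ cosets of $\fb$.
\end{thm}

Suppose next that $p$ is odd and $w_\pi=1$. Our standing assumption then says that $c(\pi)\ge3$. Write $E=F(\sqrt D)$ with $v(D)\in\{0,1\}$, embedded by $\sqrt D\mapsto\smat abc{-a}$. Let $\alpha_\theta\in L$ and $\alpha_\chi\in E$ be the trace zero parameters of $\theta$ and $\chi$ from Lemma \ref{lem:param}. We assume that
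\begin{equation}\label{eq:hyp}
|\alpha_\theta^2-\alpha_\chi^2|>|\alpha_\theta|.
\end{equation}
This fails only if $E\simeq L$ and $\min(c(\theta\chi),c(\theta\overline\chi))\le1$. Put
\[
\Delta=D\alpha_\chi^2-bc\,\alpha_\theta^2,\qquad \kappa_0=D(1-\alpha_\chi^2/\alpha_\theta^2)=a^2-\Delta/\alpha_\theta^2 .
\]

\begin{thm}\label{thm:B}
Let $p$ be odd and $w_\pi=1$, and assume \eqref{eq:hyp}.
\begin{enumerate}
\item Suppose that $|\Delta|^3>|abc\,\alpha_\theta^2|^2$. According as $bX^2+2\alpha_\chi\sqrt D\,X+c\,\alpha_\theta^2$ has $0$, $1$ or $2$ roots in $\varpi\CO^\times$, the integral $I(\new,\chi)$ equals
\[
0,\qquad c_E|\Delta|^{-1/2},\qquad c_E|\Delta|^{-1/2}\,\Big|1+\varepsilon\,\theta\big(a+\sqrt\Delta/\alpha_\theta\big)\,\chi\big(\sqrt D(\sqrt\Delta-a\alpha_\chi)\big)\Big|^2 .
\]
If $|\Delta|<|a\alpha_\theta|^2$, then $\varepsilon=\big(\frac{-1}{q}\big)^{1+v(a\sqrt\Delta)}$. If $|\Delta|\ge|a\alpha_\theta|^2$, then $\varepsilon=-1$ when $c(\pi)\equiv2\bmod 4$ and $-\kappa_0\notin F^{\times2}$, and $\varepsilon=1$ otherwise.
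\item Suppose that $|\Delta|^3\le|abc\,\alpha_\theta^2|^2$. Then $bc\,\alpha_\theta^2$ has a square root $R\in F$ with $|R+\alpha_\chi\sqrt D|<|R|$. The integral vanishes unless $v(R/b)=1$, and in that case
\[
I(\new,\chi)=qc_E|a|\,\Big|\int_{|a^2Rx^3|\le1}\chi(1+x\sqrt D)\,\theta(1-a^2x^2+xR/\alpha_\theta)\,dx\Big|^2 .
\]
This equals $qc_E|a|\,q^{2\lfloor v(a^2R)/3\rfloor}$ if $3\nmid v(a^2R)$.
\end{enumerate}
\end{thm}

The last theorem gives the size of the best translate, again for every $p$.

\begin{thm}\label{thm:C}
Suppose that $\pi$ is twist-minimal, that $\chi$ is not singular, and that $\mathrm{Hom}_{E^\times}(\pi,\chi^{-1})\neq0$. Choose a conjugate of $\beta$ such that $I(\cdot,\chi)$ is non-zero on $V_\beta$, and put $\kappa=-\det(\beta\tau_E-\tau_E\beta)/\det\beta$. Then, with constants depending only on $F$,
\[
\sup_{g\in\GL_2(F)}I(\pi(g)\new,\chi)\asymp\frac1{Q|\kappa|^{1/2}}\cdot\begin{cases}1,&\kappa\notin F^{\times2},\\ \big(Q\min(1,|\kappa|)\big)^{1/3},&\kappa\in F^{\times2}.\end{cases}
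\]
Under the hypotheses of Theorem \ref{thm:B}, and with $C=C(\pi\times\pi_\chi)$, this reads
\[
\sup_{g\in\GL_2(F)}I(\pi(g)\new,\chi)\asymp\begin{cases}C^{-1/4},&\kappa_0\notin F^{\times2},\\ C^{-1/4}\min\big(C(\pi),\,C/C(\pi)\big)^{1/6},&\kappa_0\in F^{\times2}.\end{cases}
\]
\end{thm}

\begin{remark}
\begin{enumerate}
\item Formula \eqref{eq:HSY} is an instance of Theorem \ref{thm:B}(1) with $a=0$. When it gives zero, Theorem \ref{thm:C} shows that another translate has size $C^{-1/4}$.
\item In the setting of \cite{HSY}, $\kappa_0$ is a square exactly when $n-l$ is odd. Thus the parity condition in \eqref{eq:HSY} separates two different orders of magnitude; see Section \ref{sec:examples}.
\item We do not treat twists of depth zero representations. When $p=2$ or $w_\pi\ne1$, we do not convert stationarity into a quadratic equation, nor $|\kappa|$ into a conductor.
\end{enumerate}
\end{remark}

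The expansion of the newform in minimal vectors, and the use of multiplicity one to handle the cross terms, are taken from \cite{HSY}. The evaluation of a diagonal term as a volume, and the picture of intersecting coadjoint orbits, come from \cite{HN}; see also \cite{NV}. For a general embedding the number of non-zero terms is unbounded. The new step is Lemma \ref{lem:cocycle}, which computes their second differences by a commutator. It uses no logarithm and no division by $2$. That a degenerate critical point produces large values was observed for Whittaker functions of newforms by Assing \cite{As}.

\section{Notations and preliminaries}
\subsection{Basics}
Let $\fp=\varpi\CO$, $v(\varpi)=1$, $|\varpi|=q^{-1}$ and $\vol(\CO)=1$. We extend $|\cdot|$ to algebraic extensions, so that $|s|=|\Nm s|^{1/2}$ on a quadratic field. Write $\bn(x)=\smat1x01$ and $[X,Y]=XY-YX$. Fix an additive character $\psi$ which is trivial on $\fp$ but not on $\CO$. For $f\in F^\times$ and a fractional ideal $\fa$, we have $\psi(f\fa)=1$ if and only if $f^{-1}\notin\fa$. For real $t>0$,
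\begin{equation}\label{eq:dual}
\vol\{x:|x|\le t\}\cdot\vol\{x:|fx|<t^{-1}\}=(q|f|)^{-1}.
\end{equation}
For any $\tau\in\tau_E+F$, our measure on $F^\times\backslash E^\times$ is $(q-1)c_E\,|\Nm(1+x\tau)|^{-1}dx$ in the coordinate $t=1+x\tau$.

The $\chi^{-1}$-eigenspace of $E^\times$ in $\pi$ has dimension at most one \cite{Tu,Wa}. Hence there is a linear form $\ell$ on $\pi$, given by pairing with an eigenvector or with $0$, such that
\[
\{\varphi,\varphi'\}=\ell(\varphi)\overline{\ell(\varphi')},\qquad \ell(\pi(t)\varphi)=\chi(t)^{-1}\ell(\varphi)\quad(t\in E^\times).
\]

\subsection{Compact induction and minimal vectors}\label{sec:types}
We recall the following from \cite[Sections 13--15, 19, 20]{BH}; it holds for all $p$. Write $\pi=\pi_0\otimes\mu\circ\det$ with $\pi_0$ twist-minimal, taking $\mu=1$ if $\pi$ is twist-minimal. The simple stratum of $\pi_0$ gives a quadratic field $L=F[\beta]\subset M_2(F)$ with
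\[
Q=|\beta|>1,\qquad |x+y\beta|=\max(|x|,Q|y|)\quad(x,y\in F),\qquad C(\pi_0)=q^2Q^2 .
\]
Regard $F^2$ as a normed line over $L$, and let $\|\cdot\|$ be the operator norm on $M_2(F)$. Then $|\Tr Y|\le\|Y\|$. With $U_L^1=\{s\in L:|s-1|<1\}$, put
\[
H^1=U_L^1\{1+Y:\|Y\|<Q^{-1/2}\},\qquad J^1=U_L^1\{1+Y:\|Y\|\le Q^{-1/2}\},\qquad J=L^\times J^1 .
\]
Then $\pi$ is compactly induced from an irreducible representation $(\Lambda,V_\beta)$ of $J$. There is a character $\theta$ of $L^\times$ such that $F^\times H^1$ acts on $V_\beta$ by the character
\[
\tilde\theta(s(1+Y))=\theta(s)\,\mu(\det(1+Y))\,\psi(\Tr\beta Y)\qquad(s\in F^\times U^1_L,\ \|Y\|<Q^{-1/2}),
\]
and such that one of the following holds.
\begin{enumerate}
\item[Case 1.] $Q^{1/2}\notin|L^\times|$. Then $J^1=H^1$, and $\Lambda$ is a character extending $\theta$.
\item[Case 2.] $L$ is unramified and $Q^{1/2}\in q^{\mathbb Z}$, that is, $c(\pi_0)\equiv2\bmod4$. Then $\Lambda|_{J^1}$ is irreducible of dimension $q$. Its trace vanishes on $J^1\smallsetminus H^1$, and $\Tr\Lambda(s)=-\theta(s)$ for $s\in L^\times\smallsetminus F^\times U_L^1$.
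\end{enumerate}
A conjugate of these data is determined by the conjugate of $\beta$. Minimal vectors are the non-zero vectors of the spaces $\pi(g)V_\beta$. As $\pi$ is the orthogonal sum of these spaces over $g\in\GL_2(F)/J$, multiplicity one shows that
\begin{equation}\label{eq:orbit}
\text{the $g$ with $\ell(\pi(g)V_\beta)\ne0$ form at most one double coset in $E^\times\backslash\GL_2(F)/J$.}
\end{equation}

\begin{lem}\label{lem:norm}
We have $\|\smat0100\|=|\beta_{21}|/Q$ and $\|h\|=\max(1,|\beta_{11}|/Q)=|\beta_{12}\beta_{21}|^{1/2}/Q$, so that $r\|h\|=Q^{-1/2}$. Moreover $M_2(F)=L\oplus hL$ and $\|s+hs'\|=\max(|s|,\|h\||s'|)$. A non-zero element $s+hs'$ lies in $J$ if and only if $|s'|\le r|s|$. It lies in $J^1$ (resp.\ $H^1$) if and only if $|s-1|<1$ and $|s'|\le r$ (resp.\ $|s'|<r$).
\end{lem}
\begin{proof}
Compute the two norms in the orthogonal basis $e_1,\beta e_1$ of $F^2$, and use $\Nm(\beta-\beta_{11})=-\beta_{12}\beta_{21}$. Since $hs'$ has a kernel, $\|s+hs'\|\ge|s|$, which gives the formula for $\|s+hs'\|$. The rest follows from $(1+s_1+hs_2)s=(1+s_1)s+hs_2s$.
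\end{proof}

We shall often use the identity
\begin{equation}\label{eq:key}
\ba(y)^{-1}(s+hs')=s+y^{-1}h\big(s'-(y-1)s\big).
\end{equation}

\subsection{The newform as a sum of minimal vectors}
If $\mu$ is trivial on $1+\fp$, put $\xi=0$. Otherwise choose $\xi\in F$ with $|\xi|>1$ such that $\mu(1+u)=\psi(-\xi u)$ whenever $|\xi u^2|<1$.

\begin{defn}\label{def:adapted}
A conjugate of $\beta$ is \emph{adapted} if $\beta_{11}=\xi$ and $v(\beta_{21})=1$.
\end{defn}

The adapted conjugates form one orbit under $\ba(\CO^\times)$. Fix one of them, and put $U=\{y:|y-1|\le r\}$ and $N=[\CO^\times:U]$. By Lemma \ref{lem:norm}, $\ba(y)\in J$ if and only if $y\in U$. Since $r^2|\xi|\le1$, the character $\tilde\theta$ is trivial on $\ba(U)\cap H^1$. Taking traces, we see that $\ba(U)$ fixes a unique line in $V_\beta$. Let $e$ be a unit vector on it and put $m(g)=(\pi(g)e,e)$. The function $m$ vanishes outside $J$. For $g\in J$ it is the average of $\Tr\Lambda(\ba(y)g)$ over $y\in U$. So $m$ is a character on $\ba(U)H^1$, and vanishes on the rest of $J^1$.

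\begin{lem}\label{lem:new}
Up to a scalar of modulus one, $\new=N^{-1/2}\sum_{y\in\CO^\times/U}\pi(\ba(y))e$.
\end{lem}
\begin{proof}
The summands are orthonormal, and the sum is fixed by $\ba(\CO^\times)$. By Lemma \ref{lem:norm},
\begin{equation}\label{eq:unip}
\pi(\bn(x)\ba(y))e=\psi(\beta_{21}x/y)\,\pi(\ba(y))e\qquad(|\beta_{21}x|<Q^{1/2},\ y\in\CO^\times).
\end{equation}
Hence the sum is fixed by $\bn(\CO)$, and its average over $\bn(\fp^{-1})$ is zero. In the Kirillov model for an unramified additive character it is therefore a multiple of the characteristic function of $\CO^\times$, which is the newform.
\end{proof}

\section{The period integral for newforms}
Fix an adapted $\beta$ and put $z(y)=\ell(\pi(\ba(y))e)$. By Lemma \ref{lem:new},
\begin{equation}\label{eq:sum}
I(\new,\chi)=N^{-1}\Big|\sum_{y\in\CO^\times/U}z(y)\Big|^2 .
\end{equation}
Replacing $\beta$ by another adapted conjugate only translates the function $z$.

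\subsection{The singular case}
The following is the analogue of \cite[Proposition 1.1]{HSY}.
\begin{prop}\label{prop:singular}
Suppose that $\chi$ is singular. Then $I(\new,\chi)=0$ unless the $\chi^{-1}$-eigenvector lies in $V_\beta$ for an adapted $\beta$. In that case $E^\times\subset J$, and $I(\new,\chi)$ is $N^{-1}\vol(F^\times\backslash E^\times)$ times the average of $\chi(t)\Tr\Lambda(\ba(y)t)$ over $y\in U$ and $t\in F^\times\backslash E^\times$. This average is $1$ in Case 1.
\end{prop}
\begin{proof}
The form $\ell$ is non-zero on only one of the spaces $\pi(g)V_\beta$, and $E^\times$ preserves that space. So \eqref{eq:sum} has at most one non-zero term. If this is the term $y=1$, then $I(\new,\chi)=N^{-1}\int m(t)\chi(t)\,dt$.
\end{proof}

\subsection{Support and symmetry}
We use the notation of \eqref{eq:tau} and \eqref{eq:Psi}. The entries $\tau_{21}=\nu\beta_{21}$ and $\tau_{12}=(\nu+\nu')\beta_{12}$ are non-zero, because $E$ is a field. We have
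\[
|\nu\beta|=r^2|\rho|,\qquad|\nu'\beta|=r^2|\delta|,\qquad|\sigma|=\max(|\lambda|,r^2|\delta|).
\]
The characteristic polynomial of $\tau-\tau_{22}$ is irreducible, so $|\tau_{11}-\tau_{22}|^2\le|\tau_{12}\tau_{21}|$. Now $\tau_{11}-\tau_{22}=\lambda+\nu(\beta_{11}-\beta_{22})+\nu'\beta_{11}$ and $|\beta_{11}|,|\beta_{22}|\le Q\|h\|$. It follows that
\begin{equation}\label{eq:lambda}
|\lambda|\le\frac{\max(|\rho|,|\delta|)}{Q\|h\|}<r\max(|\rho|,|\delta|).
\end{equation}
Put $y_1=1+\delta/\rho=1+\nu'/\nu$ and $t_1=\lambda+\delta\rho^{-1}\tau$. From \eqref{eq:key} we get
\begin{equation}\label{eq:jx}
t_1=\ba(y_1)\sigma,\qquad j_x:=\ba(1+\lambda x)^{-1}(1+x\tau)=1+x\nu\beta+\frac{x(\nu'-\lambda x\nu)}{1+\lambda x}\,h\beta .
\end{equation}
By Lemma \ref{lem:norm}, an element $x_0+\tau$ with $x_0\in F$ lies in $J$ if and only if $|\sigma|\le r\max(|x_0|,r^2|\rho|)$. So $E^\times\not\subset J$ means that
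\begin{equation}\label{eq:reg}
|\sigma|>r^3|\rho| .
\end{equation}
We assume this until the end of Section \ref{sec:tang}. Then $E^\times\cap J$ is represented modulo $F^\times$ by the elements $1+x\tau$ with $|x\sigma|\le r$, and these lie in $J^1$.

\begin{lem}\label{lem:basic}
Let $\fb_0=\{x:|\lambda x|\le r,\ r|\delta x|<1\}$.
\begin{enumerate}
\item We have $z(1)\ne0$ if and only if $\Psi=1$ on $\fb_0$. In that case $N^{-1}|z(1)|^2=qc_E\vol(U)\vol(\fb_0)$.
\item If $z(1)z(y)\neq0$ and $y\in\CO^\times\smallsetminus U$, then $|\rho(y-1)(y-y_1)|\le|\sigma|/r$.
\item If $z(1)\ne0$ and $Z=z/z(1)$, then $|Z(y_1)|=1$ and $Z(y_1/y)=Z(y_1)\overline{Z(y)}$ for all $y$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $|x\sigma|\le r$. By \eqref{eq:key} and Lemma \ref{lem:norm}, $1+x\tau$ lies in $\ba(U)H^1$ if and only if $|x\nu'\beta|<r$, that is, $x\in\fb_0$. For such $x$ we have $j_x\in H^1$ and $\Psi(x)=(\chi m)(1+x\tau)$. So $|z(1)|^2=(q-1)c_E\int_{\fb_0}\Psi(x)dx$ is the integral of a character over a compact group. Finally $N\vol(U)=1-q^{-1}$.

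(2) By \eqref{eq:orbit} there is $x_0\in F$ with $\ba(y)^{-1}(x_0+\tau)\in J$. Put $s=x_0+\nu\beta$ and $u=y-1$. By \eqref{eq:key}, $|\sigma-us|\le r|s|$. As $|u|>r$, this forces $|s|=|\sigma/u|$. The coefficient of $\beta$ in $\sigma-us$ is $\nu(y_1-y)$. Hence $r^2|\rho||y-y_1|\le r|\sigma/u|$.

(3) This is a form of Gelfand's trick. Let $w=\mathrm{diag}(\beta_{12},\beta_{21})$ and $g^\dagger=w\,{}^tg\,w^{-1}$. This anti-involution fixes $\beta$ and $h$, and $t^\dagger=\ba(y_1)^{-1}t\,\ba(y_1)$ for $t\in E$. It preserves the norm, and hence $J$, $J^1$, $H^1$ and $\tilde\theta$. So the representation $g\mapsto{}^t\Lambda(g^\dagger)$ has the same trace as $\Lambda$ on $J^1$ and on $L^\times$. The first fact makes it a twist of $\Lambda$ by a character of $J/J^1$. The second makes the twist trivial, since $\Tr\Lambda$ has no zero on $L^\times$. Thus $m(g^\dagger)=m(g)$, and
\[
z(y)\overline{z(1)}=\int m(t\,\ba(y))\chi(t)\,dt=\int m\big(\ba(y/y_1)\,t\,\ba(y_1)\big)\chi(t)\,dt=z(y_1)\overline{z(y_1/y)}.
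\]
Taking $y=1$ gives $|Z(y_1)|=1$, and the second claim follows.
\end{proof}

\subsection{The transversal case}\label{sec:trans}
We call $\beta$ \emph{transversal} if $|\lambda|\le r^2|\delta|$. Then \eqref{eq:reg} says that $|\delta|>r|\rho|$. Consequently $y_1\notin U$, $|\delta|^3>|\lambda\rho^2|$ and $\fb=\fb_0=\{x:r|\delta x|<1\}$. In particular $\beta$ is stationary if and only if $z(1)\ne0$. Define $\varepsilon=1$ in Case 1. In Case 2 define
\begin{equation}\label{eq:eps1}
\overline\varepsilon=\frac{\theta(\sigma)}q\sum_{u,x}\chi(1+x\tau)\Tr\Lambda\big(\ba(1+u)(1+x\tau)\sigma^{-1}\big),
\end{equation}
where $u$ runs over $\{|u|\le r\}/\{|u|<r\}$ and $x$ over $\{|x\sigma|\le r\}/\{|x\sigma|<r\}$. Both sets have $q$ elements.

\begin{prop}\label{prop:trans}
The formula of Theorem \ref{thm:A} holds if $\beta$ is stationary and transversal.
\end{prop}
\begin{proof}
The inequality of Lemma \ref{lem:basic}(2) reads $|y-1||y-y_1|\le r|y_1-1|$. One factor on the left is at least $|y_1-1|$, so the other is at most $r$. Thus only $U$ and $y_1U$ contribute to \eqref{eq:sum}, the latter exactly when $y_1$ is a unit. By Lemma \ref{lem:basic}(1) and \eqref{eq:dual}, $N^{-1}|z(1)|^2=c_E/|\delta|$. By \eqref{eq:jx},
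\begin{equation}\label{eq:Zy1}
Z(y_1)=\chi(t_1)^{-1}\,\ell(\Lambda(\sigma)^{-1}e)/\ell(e).
\end{equation}
This finishes Case 1. In Case 2 let $P=q^{-1}\sum_x\chi(1+x\tau)\Lambda(1+x\tau)$, the orthogonal projection of $V_\beta$ onto the $\chi^{-1}$-eigenspace of $E^\times\cap J$. Only $x=0$ contributes to $\Tr P$ and to $(Pe,e)$, so $P$ has rank one and $(Pe,e)=1/q$. As $\ell=\ell\circ P$ on $V_\beta$, we get $\ell(\varphi)/\ell(e)=q(P\varphi,e)$ there. Hence $Z(y_1)$ is the complex conjugate of $\varepsilon\theta(\sigma)\chi(t_1)$, and $|\varepsilon|=1$ by Lemma \ref{lem:basic}(3).
\end{proof}

\subsection{The tangential case}\label{sec:tang}
We call $\beta$ \emph{tangential} if $|\lambda|>r^2|\delta|$. Then $|\sigma|=|\lambda|$ and $\sigma\in F^\times U^1_L$. Put
\[
\phi(u)=\max(|\delta u|,|\rho u^2|)/|\lambda|,\qquad V=\{1+u:|u|\phi(u)<1\},\qquad V^+=\{1+u:|u|\phi(u)\le1\}.
\]
By \eqref{eq:reg} we have $\phi(u)<1/r$ for $|u|\le r$, and by \eqref{eq:lambda} we have $\phi(u)>1/r$ for $|u|\ge1$. It follows that $\phi(u)<1/r$ whenever $1+u\in V^+$, and that
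\[
1+\lambda\fb_0=U\subset V=1+\lambda\fb\subset V^+\subset1+\fp,\qquad[V^+:V]\le q .
\]
Suppose that $\phi(u)\le1/r$ and $x=u/\lambda$. Write $j_x=(1+Y)s$ with $s=1+x\nu\beta$. Since $(r^2|\rho x|)^2\le r^4|\rho/\lambda|\phi(u)<1$, formula \eqref{eq:jx} gives
\begin{equation}\label{eq:sY}
|s-1|=r^2|\rho x|<1,\qquad\|Y\|\le Q^{-1/2}r\phi(u).
\end{equation}
So $j_x\in J^1$. If $\phi(u)<1/r$, then $j_x\in H^1$ and
\begin{equation}\label{eq:zPsi}
z(1+u)=\Psi(u/\lambda)^{-1}z(1).
\end{equation}
Thus $\beta$ is stationary if and only if $z$ is a non-zero constant on $V$.

\begin{lem}\label{lem:cocycle}
Let $y=1+u$ and $y'=1+u'$, with $|u'|\le|u|$, $\phi(u)\le1/r$, $\phi(u')<1/r$ and $|u'|\phi(u)\le1$. Then
\[
z(yy')=z(y)\,\Psi(u'/\lambda)^{-1}\,\psi(\omega),\qquad\text{where}\quad\omega=\frac{\rho uu'(y_1-yy')}{\lambda yy'},\quad|\omega|\le|u'|\phi(u).
\]
\end{lem}
\begin{proof}
The bound for $\omega$ follows from $|y_1-yy'|\le\max(|\delta/\rho|,|u|)$. Put $x=u/\lambda$, $x'=u'/\lambda$ and
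\[
X=\ba(y')^{-1}j_x\ba(y')-j_x=xu'\mat0{-\tau_{12}/(yy')}{\tau_{21}}0 .
\]
The element $k=1+Xj_x^{-1}$ is a commutator, so $\det k=1$. It satisfies
\[
\ba(yy')=(1+x\tau)(1+x'\tau)\,j_{x'}^{-1}j_x^{-1}k^{-1}.
\]
As $j_{x'}\in H^1$ acts on $V_\beta$ by a scalar, it suffices to prove that $k\in H^1$ and $\tilde\theta(k)=\psi(-\omega)$.

We have $\Tr\beta X=-\omega$. Therefore $X=X_1+X_2$, with $X_1=xu'\nu[\beta,h]$ and $X_2=-\omega\beta_{21}^{-1}\smat0100$. Since $|\rho xu'|^2\le\phi(u)\phi(u')<r^{-2}$, Lemma \ref{lem:norm} gives
\[
\|X_1\|\le Q^{-1/2}r|\rho xu'|<Q^{-1/2},\qquad\|X_2\|\le Q^{-1}.
\]
So $k\in H^1$ and $\tilde\theta(k)=\psi(\Tr\beta Xj_x^{-1})$. As $\|j_x-1\|<1$, we have $\Tr\beta X_2j_x^{-1}\equiv-\omega\bmod\fp$. For $X_1$, write $j_x^{-1}=s^{-1}(1+Y)^{-1}$ and note that $\Tr(\beta[\beta,h]s^{-1})=0$. By \eqref{eq:sY},
\[
|\Tr\beta X_1j_x^{-1}|\le Q\|X_1\|\|Y\|\le r^2|\rho x|\cdot|u'|\phi(u)<1 .\qedhere
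\]
\end{proof}

In particular, if $z(1)\neq0$, then $Z$ is a character on $V$. If $\beta$ is stationary, then $Z$ is constant on the cosets of $V$ in $V^+$. For stationary $\beta$ with $|\delta|^3>|\lambda\rho^2|$ we define
\begin{equation}\label{eq:eps2}
\overline\varepsilon=q|\lambda\delta|\Big(\int_{|\lambda\delta x^2|\le1}\Psi(x)\,dx\Big)^2 .
\end{equation}

\begin{prop}\label{prop:tang}
The formula of Theorem \ref{thm:A} holds if $\beta$ is stationary and tangential.
\end{prop}
\begin{proof}
As $\vol(\fb_0)=\vol(U)/|\lambda|$, Lemma \ref{lem:basic}(1) turns \eqref{eq:sum} into
\begin{equation}\label{eq:int}
I(\new,\chi)=\frac{qc_E}{|\lambda|}\Big|\int_{\CO^\times}Z(y)\,dy\Big|^2 .
\end{equation}
We first show that the units outside $V^+\cup y_1V^+$ contribute nothing.

Let $y=1+u\notin V^+$ be a unit with $|u|\le|y-y_1|$. Then $|y-y_1|=\max(|u|,|y_1-1|)$, so $f=\rho u(y_1-y)/(\lambda y)$ has absolute value $\phi(u)$. If $\phi(u)>1/r$, then $Z(y)=0$ by Lemma \ref{lem:basic}(2). Otherwise let $u'\in f^{-1}\CO$. Then $|u'|<|u|$ and $1+u'\in V$, so Lemma \ref{lem:cocycle} gives $Z(y(1+u'))=Z(y)\psi(fu')$. Hence $Z$ integrates to zero over the ball $y(1+f^{-1}\CO)$. The distances to $1$ and to $y_1$ are constant on this ball. So $Z$ integrates to zero over each set
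\[
\{y\in\CO^\times\smallsetminus V^+:\ |y-1|=d_1,\ |y-y_1|=d_2\},\qquad d_1\le d_2 .
\]
If $y_1$ is not a unit, these sets cover $\CO^\times\smallsetminus V^+$. If $y_1$ is a unit, the map $y\mapsto y_1/y$ exchanges the two distances, and Lemma \ref{lem:basic}(3) deals with $d_1>d_2$. This proves the claim.

Now $y_1\in V^+$ if and only if $|\delta|^3\le|\lambda\rho^2|$. In that case $V^+=\{1+\lambda x:|\lambda^2\rho x^3|\le1\}$, and \eqref{eq:int} and \eqref{eq:zPsi} give the third formula of the theorem.

Suppose that $|\delta|^3>|\lambda\rho^2|$. Then $V^+$ and $V$ are defined by $|\delta u^2/\lambda|\le1$ and $|\delta u^2/\lambda|<1$, and $|u|<|y_1-1|$ on $V^+$. By Lemma \ref{lem:cocycle},
\[
Z(yy')=Z(y)Z(y')\psi(\delta uu'/\lambda)\qquad(y,y'\in V^+).
\]
The last factor is a non-degenerate pairing on $V^+/V$. So $G=\int_{V^+}Z$ is a quadratic Gauss sum, and $|G|^2=\vol(V^+)\vol(V)=|\lambda|/(q|\delta|)$ by \eqref{eq:dual}. This gives the first formula, and shows that $\varepsilon=G/\overline G$. If $y_1$ is a unit, then $\int_{y_1V^+}Z=Z(y_1)\overline G$ by Lemma \ref{lem:basic}(3). As in \eqref{eq:Zy1}, $Z(y_1)=\chi(t_1)^{-1}\theta(\sigma)^{-1}$. Thus $|G+Z(y_1)\overline G|=|G|\,|1+\varepsilon\theta(\sigma)\chi(t_1)|$, which gives the second formula.
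\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
By Propositions \ref{prop:trans} and \ref{prop:tang}, it remains to find a stationary conjugate when $I(\new,\chi)\ne0$. Let $y$ be a unit with $z(y)\ne0$, and put $\beta_y=\ba(y)\beta\ba(y)^{-1}$. The group $J$ of $\beta_y$ does not contain $E^\times$, for otherwise the eigenvector would lie in $V_{\beta_y}$ and $\chi$ would be singular. If some such $\beta_y$ is transversal, it is stationary. If not, each such $y$ lies in a ball $yV_y$, with $V_y$ the group $V$ of $\beta_y$, on which $z$ is $z(y)$ times a character. The maximal balls among these partition the support of $z$ in $\CO^\times$. On one of them the integral of $z$ is non-zero. Then the character is trivial, and $\beta_y$ is stationary. \qed

\medskip
We record some formulae for twist-minimal $\pi$. Here $\beta_{11}=0$, $\|h\|=1$ and $r=Q^{-1/2}$. Put
\[
d=|\sigma|,\qquad W=\|\tau\|=\max(|\nu\beta|,d),\qquad\Omega=Qd^2/W^2 .
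\]
By \eqref{eq:lambda}, $\max(|\rho|,|\delta|)=QW$. Condition \eqref{eq:reg} says that $\Omega>1$. Moreover
\begin{equation}\label{eq:dW}
|\delta|=Qd\ \text{ if $\beta$ is transversal};\qquad|\lambda|=d,\ \ |\delta|<|\rho|=QW\ \text{ if $\beta$ is tangential}.
\end{equation}

\section{Explicit formulae in odd residue characteristic}
In this section $p$ is odd and $w_\pi=1$.

\subsection{Parameters of characters}
Let $\eta$ be a character of $K^\times/F^\times$, with $K$ a quadratic field. A \emph{parameter} of $\eta$ is an element $\alpha\in K$ of trace zero such that
\[
\eta(1+Y)=\psi(2\alpha Y)\qquad\text{whenever }\Tr Y=0,\ |Y|<1,\ |\alpha Y^3|<1 .
\]

\begin{lem}\label{lem:param}
There are parameters $\alpha_\theta$ of $\theta$ and $\alpha_\chi$ of $\chi$ such that, for each $F$-isomorphism $\iota:E\to L$ (if any), $\alpha_\chi+\iota^{-1}\alpha_\theta$ is a parameter of $\chi\cdot\theta\circ\iota$.
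\end{lem}
\begin{proof}
If $c(\eta)\le1$, then $0$ is a parameter. Otherwise let $t$ be the least $|Y|$ with $\Tr Y=0$ and $\eta(1+Y)\neq1$. Modulo $F^\times$ we have $(1+Y)(1+Y')=1+(Y+Y')/(1+YY')$. So $\eta(1+Y)$ depends only on $Y$ modulo elements of absolute value less than $t$, and is additive in the range $|Y|^3<t$. This gives a parameter, of absolute value $1/t>1$.

Choose parameters of $\theta$ and $\chi$. The sum $\alpha_\chi+\iota^{-1}\alpha_\theta$ is a parameter of $\chi\cdot\theta\circ\iota$ unless its absolute value is less than $|\alpha_\theta|=|\alpha_\chi|$. This happens for at most one $\iota$. In that case $\chi\cdot\theta\circ\iota$ has a parameter $\alpha$ with $|\alpha|<|\alpha_\theta|$, and we replace $\alpha_\chi$ by $\alpha-\iota^{-1}\alpha_\theta$.
\end{proof}

As $\theta$ is trivial on $F^\times$, we have $\theta(1+Y)=\psi(\Tr\alpha_\theta Y)$ for all $Y\in L$ with $|\alpha_\theta Y^2|<1$. An element of trace zero is minimal. So $\pi$ is twist-minimal, and we may take $\beta=\alpha_\theta$ \cite[Sections 18, 19]{BH}. Adapted matrices $\beta$ are then antidiagonal.

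Take $\tau_E=\sqrt D$ and $h_0=\mathrm{diag}(1,-1)$, so that $sh_0=h_0\bar s$ for $s\in L$. Then $\tau=a+\sqrt D$ and
\begin{equation}\label{eq:odd}
\lambda=2a,\qquad\sigma=2a+\frac\delta\beta,\qquad\sqrt D=\tau_0+\frac{h_0\sigma}2,\qquad\tau_0=\frac{2\rho+\delta}{2\beta},\qquad D=\tau_0^2+\frac{\Nm\sigma}4 .
\end{equation}
Also $W=\max(|\tau_0|,d)$. For $j\in F^\times H^1$ we have $\tilde\theta(j)=\theta(j_0)$, where $j_0$ is the component of $j$ in $L$ along $h_0L$. Put $\tilde x=x/(1+ax)$. Then $j_x$ is a scalar multiple of $(1-a\tilde xh_0)(1+\tilde x\sqrt D)$, and so
\begin{equation}\label{eq:Psiodd}
\Psi(x)=\chi(1+\tilde x\sqrt D)\,\theta(1+\tilde x\tau_0-a\tilde x^2\sigma/2).
\end{equation}
We use $\Psi$ only on fractional ideals where $|ax|<1$, and $x\mapsto\tilde x$ is an isometry of each of them.

If $d<W$, then by \eqref{eq:odd} $D$ has a square root $\tau'\in F\beta$ with $|\tau_0-\tau'|=d^2/W$. We then let $\iota:E\to L$ send $\sqrt D$ to $\tau'$. If even $E^\times\subset J$, then $g=\sqrt D+\tau'$ lies in $J$ and $g^{-1}\sqrt Dg=\tau'$, so the principal units of $E$ act on $V_\beta$ by $\theta\circ\iota$. Hence a singular $\chi$ has $c(\chi\cdot\theta\circ\iota)\le1$ for some $\iota$, which \eqref{eq:hyp} excludes.

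\subsection{Stationary points}
Put
\[
f=2\alpha_\chi\sqrt D+2\rho+\delta=2\alpha_\chi\sqrt D+b\beta_{21}+c\,\alpha_\theta^2/\beta_{21},\qquad\Xi(x)=\chi(1+x\sqrt D)\,\theta(1+x\tau_0).
\]

\begin{lem}\label{lem:linear}
Suppose that $E^\times\not\subset J$, and let $\fc=\{x:Qd^2W|x|^3<1\}$.
\begin{enumerate}
\item If $x\in\fc$ and $j_x\in H^1$, then $\Psi(x)=\Xi(\tilde x)\psi(-a\delta\tilde x^2)$.
\item If $x\in\fc$ and $W^2|fx^3|<1$, then $\Xi(x)=\psi(fx)$.
\item $\beta$ is stationary if and only if $\psi(f\fb)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\Omega>1$, we have $W|x|<1$ on $\fc$. By \eqref{eq:dW}, $\fb\subset\fc$.

(1) Put $Y=-a\tilde x^2\sigma/(2+2\tilde x\tau_0)$. Then $Q|Y|^2\le Qd^4|x|^4<1$. Also $\Tr\beta Y$ differs from $-a\delta\tilde x^2$ by at most $Qd^2W|x|^3<1$. Now use \eqref{eq:Psiodd}.

(2) We claim that $\Xi(x)=\eta(1+x\sqrt D)\psi(f'x)$ on $\fc$, for a character $\eta$ with parameter $\alpha$, where $f=f'+2\alpha\sqrt D$ and $|f'|\le Qd^2/W$. If $d=W$, take $\eta=\chi$ and $f'=2\beta\tau_0$. If $d<W$, take $\eta=\chi\cdot\theta\circ\iota$ and $f'=2\beta(\tau_0-\tau')$. Indeed, modulo $F^\times$,
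\[
\frac{1+x\tau_0}{1+x\tau'}=1+Y,\qquad Y=\frac{x(\tau_0-\tau')}{1-x^2\tau_0\tau'},
\]
and both $Q|Y|^3$ and $|2\beta Y-f'x|$ are at most $Qd^2W|x|^3$. This proves the claim. Finally $|\alpha(x\sqrt D)^3|\le\max(|f|,|f'|)W^2|x|^3<1$, so $\eta(1+x\sqrt D)=\psi(2\alpha\sqrt Dx)$.

(3) On $\fb$ we have $\Psi(x)=\Xi(\tilde x)$. If $|f|\le Qd^2/W$, then (2) applies on all of $\fb$. Otherwise every $x\in f^{-1}\CO$ satisfies $d|x|<r$ and $W|x|<1$. So $f^{-1}\CO\subset\fb$, part (2) applies on $f^{-1}\CO$, and both conditions in (3) fail.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
We have $\rho(\rho+\delta)=bc\,\alpha_\theta^2$. The substitution $X=\beta_{21}/(1+u)$ turns the quadratic equation of the theorem into
\begin{equation}\label{eq:quad}
\rho u^2+(f-\delta)u+f=0,\qquad\text{with discriminant}\quad(f-\delta)^2-4\rho f=4\Delta .
\end{equation}
Suppose that $\beta$ is stationary. We apply Lemma \ref{lem:linear}(3) and \eqref{eq:dW} in two cases.

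(a) Let $|\delta|^3>|\lambda\rho^2|$. Then $|f|\le r|\delta|$ if $\beta$ is transversal, and $|f|^2\le|\lambda\delta|$ if $\beta$ is tangential. In both cases $|f|QW<|\delta|^2$ and $|\delta|^3>|\lambda|(QW)^2$. Hence $|\Delta|=|\delta|^2$ and $|\Delta|^3>|abc\,\alpha_\theta^2|^2$. By Hensel's lemma, \eqref{eq:quad} has a root in $\fp$.

(b) Let $|\delta|^3\le|\lambda\rho^2|$. Then $\beta$ is tangential, $|\rho+\delta|=|\rho|$ and $|f|^3\le|\lambda^2\rho|$. Hence $|\Delta|^3\le|\lambda\rho^2|^2=|abc\,\alpha_\theta^2|^2$.

\medskip
\emph{Proof of (1).} Only (a) can occur. So if there is no root in $\varpi\CO^\times$, there is no stationary $\beta$, and the integral is zero. Otherwise take $\beta_{21}$ to be such a root. Then $f=0$ and $\delta=2\sqrt\Delta$ for one choice of the square root; the stated formula does not depend on this choice. By \eqref{eq:odd}, $\tau_0^2=D\alpha_\chi^2/\alpha_\theta^2$ and $\Nm\sigma=4\kappa_0$. So \eqref{eq:reg} amounts to $Q|\alpha_\theta^2-\alpha_\chi^2|>|\alpha_\chi|^2$, which follows from \eqref{eq:hyp}. Thus $\beta$ is stationary. The other root is $\beta_{21}/y_1$, and
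\[
\sigma=2(a+\sqrt\Delta/\alpha_\theta),\qquad\rho t_1=2\sqrt D(\sqrt\Delta-a\alpha_\chi).
\]
By Theorem \ref{thm:A} it only remains to compute $\varepsilon$.

The matrix $\beta$ is tangential exactly when $|\Delta|<|a\alpha_\theta|^2$. Then the range of \eqref{eq:eps2} lies in $\fc$, and $\Psi(x)=\psi(-a\delta x^2)$ there by Lemma \ref{lem:linear}. So $\varepsilon=1$ if $v(a\delta)$ is odd. If $v(a\delta)$ is even, $\overline\varepsilon$ is the square of a normalized quadratic Gauss sum, namely $\big(\frac{-1}q\big)$.

Suppose that $\beta$ is transversal and that we are in Case 2, with $Q=q^{2k}$. Put $\beta_0=\varpi^{2k}\beta$. For $w\in\CO_L$, the operator $A(w)=\Lambda(1+\varpi^kh_0w)$ depends only on the residue of $w$ in $\mathbb F_{q^2}$, and
\[
A(w)A(w')=\psi(\Tr\beta_0\bar ww')A(w+w').
\]
Scale $\sigma$ by $F^\times$ to be a unit, with residue $s_1+s_2\beta_0$. Here $s_2\ne0$. The operator $S=\theta(\sigma)\Lambda(\sigma)^{-1}$ has trace $-1$, and $SA(w)S^{-1}=A(\zeta w)$ with $\zeta=\sigma/\bar\sigma$. Taking traces in
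\[
A(w)SA(w)^{-1}=\psi(-\Nm w\Tr\beta_0\zeta)\,A((1-\zeta)w)S
\]
gives $\Tr(A(w)S)=-\psi(-s_1s_2^{-1}\Nm w)$. By Lemma \ref{lem:linear}(2), $\Xi(x)=1$ for $d|x|\le r$. Hence the operators $\chi(1+x\tau)\Lambda(1+x\tau)$ in \eqref{eq:eps1} run over $A(\mathbb F_q\sigma)$, while the $\Lambda(\ba(1+u))$ run over $A(\mathbb F_q)$. Therefore
\[
\overline\varepsilon=\frac1q\sum_{u,x\in\mathbb F_q}\Tr(A(u)A(x\sigma)S)=-\frac1q\sum_{u,x\in\mathbb F_q}\psi\Big(-\frac{s_1u^2+2\Nm(\sigma)ux+s_1\Nm(\sigma)x^2}{s_2}\Big).
\]
Up to squares, this binary form has discriminant $-\beta_0^2\Nm\sigma$, and $\beta_0^2$ is not a square. So $\varepsilon=\big(\frac{-\Nm\sigma}q\big)$, which is $1$ exactly when $-\kappa_0$ is a square.

\medskip
\emph{Proof of (2).} Since $|a|^2\le|bc|$, we have $|\Delta|<|bc\,\alpha_\theta^2|$. So $R$ exists, and $|R+\alpha_\chi\sqrt D|=|\Delta/R|\le|a^2R|^{1/3}$. A stationary $\beta$ falls under (b), so it has $|b\beta_{21}|=|R|$. Hence the integral vanishes unless $v(R/b)=1$.

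In that case take $\beta_{21}=R/b$. Then $\rho=R$, $\delta=0$, $\sigma=2a$ and $|f|^3\le|a^2R|$. If \eqref{eq:reg} failed, we would have $|a|^2\le|bc|/Q$. This would give $|D|=|bc|$ and $|\Delta/\alpha_\theta^2|\le|bc|/Q$, and so $|\kappa_0|\le|D|/Q$, contrary to \eqref{eq:hyp}. So $\beta$ is stationary by Lemma \ref{lem:linear}(3). The formula follows from Theorem \ref{thm:A} and \eqref{eq:Psiodd}. If $3\nmid v(a^2R)$, the range of integration is $\fb$, where the integrand is $1$. \qed

\section{The size of the best translate}
We now prove Theorem \ref{thm:C}, with $p$ arbitrary. We keep an adapted $\beta$ fixed and vary the embedding of $E$. By \eqref{eq:orbit}, the embeddings for which $\ell$ is non-zero on $V_\beta$ form one $J$-conjugacy class $\mathcal X$. They satisfy $\Omega>1$, as $\chi$ is not singular. By Theorem \ref{thm:A}, each non-zero value of $I(\new,\chi)$ is taken at a member of $\mathcal X$ for which $\beta$ is stationary.

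\subsection{Invariants}
We have $[\beta,\tau]=[\beta,h]\sigma$ and $\det[\beta,h]=-\det\beta$. So $\kappa=\Nm\sigma$ for some member of $\mathcal X$. Since $[\beta,h]s=\bar s[\beta,h]$, conjugation by $s\in L^\times$ replaces $\sigma$ by $\sigma s/\bar s$. Conjugation by $1+Y$ with $\|Y\|\le Q^{-1/2}$ changes $\sigma$ by at most $WQ^{-1/2}=d\,\Omega^{-1/2}$. Also $W$ is the distance from $\tau_E$ to $F$. Hence $d=|\kappa|^{1/2}$, $W$ and $\Omega$ are constant on $\mathcal X$.

Next, $W^2\ge|\Nm\tau|\ge q^{-1}$. If $W>d$, then $|\Nm(x+\tau)|=\max(|x|,W)^2$ for all $x\in F$, and so $W\le1$. Thus $W\asymp\max(1,d)$ and $\Omega\asymp Q\min(1,|\kappa|)$.

\subsection{Upper bounds}
For tangential $\beta$ we have $|\lambda\rho^2|^{1/3}=Qd\,\Omega^{-1/3}$ by \eqref{eq:dW}. So at any stationary point Theorem \ref{thm:A} gives
\[
I(\new,\chi)\ll\max\big(|\delta|,\ Qd\,\Omega^{-1/3}\big)^{-1}.
\]
This is the required bound if $\kappa$ is a square, or if $\Omega\le|4|^{-2}$. Suppose that neither holds. The norm of $1+s$ is a square whenever $|s|<|4|$. Hence $\Nm\sigma$ is a non-square for every member of $\mathcal X$. For the same reason $|\nu'\beta|\ge|4\lambda|$. So $|\delta|\ge|4|Qd$, as required.

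\subsection{Lower bounds}
Let $M$ be the supremum in the theorem. By \eqref{eq:unip}, for $|w|<Q^{1/2}$,
\[
\ell\big(\pi(\bn(w/\beta_{21}))\new\big)=N^{-1/2}\sum_{y\in\CO^\times/U}\psi(w/y)z(y).
\]
Let $\fa\subset\fp$ be an ideal with $1+\fa\supset U$. Replace $w$ by $w+w'$, multiply by $\psi(-w')$, and average over the $w'$ with $\psi(w'\fa)=1$. These all satisfy $|w'|<Q^{1/2}$. We obtain
\begin{equation}\label{eq:lower}
M\ge N^{-1}\Big|\sum_{y\in(1+\fa)/U}\psi(w/y)z(y)\Big|^2\qquad(|w|<Q^{1/2}).
\end{equation}
Since $\Lambda|_{J^1}$ is irreducible, any member of $\mathcal X$ can be conjugated by some $1+Y$ with $\|Y\|\le Q^{-1/2}$ so that $z(1)\ne0$. Taking $1+\fa=U$ and using Lemma \ref{lem:basic}(1), we get $M\gg r^2/d=(Qd)^{-1}$.

Suppose that $\kappa$ is a square. By Hilbert's Theorem 90, some member of $\mathcal X$ has $\sigma\in F$. After the conjugation just described, $z(1)\neq0$ and $|\delta|\le Qd\,\Omega^{-1/2}$. So $\beta$ is tangential and $V=\{1+u:|\rho u^3/\lambda|<1\}$. By Lemma \ref{lem:cocycle}, $Z$ is a character of $V/U$. On $V$ we have $|u|^2<Q^{-2/3}<r$, so $y\mapsto y^{-1}-1$ is additive modulo $U-1$. Hence $\psi(w/y)Z(y)$ is constant on $V$ for some $w$ with $|w|<Q^{1/2}$. Now \eqref{eq:lower} with $1+\fa=V$ gives
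\[
M\ge\frac{qc_E}{|\lambda|}\vol(V)^2\gg|\lambda\rho^2|^{-1/3}=\frac{\Omega^{1/3}}{Qd}.
\]
This proves the first assertion of Theorem \ref{thm:C}.

\subsection{Conductors}\label{sec:cond}
Assume the hypotheses of Theorem \ref{thm:B}, and take a member of $\mathcal X$ for which $\beta$ is stationary. The ideal $\fb$ contains all $x$ with $d|x|<r$, so $|f|\le Q^{1/2}d$ by Lemma \ref{lem:linear}(3). By \eqref{eq:odd},
\[
|\Nm\sigma-4\kappa_0|=Q^{-2}|f|\,|f-2(2\rho+\delta)|\le Q^{-1/2}dW<d^2 .
\]
So $\kappa_0$ and $\kappa$ have the same absolute value and square class. In particular $\kappa_0$ is a norm from $L$.

The Langlands parameter of $\pi$ is induced from a tame twist of $\theta$ \cite[Section 34]{BH}. On wild inertia, its tensor product with the parameter of $\pi_\chi$ is a sum of four characters. Their slopes are $\log_q|\alpha_\theta\pm\alpha_\chi|$, each taken twice. For $E\simeq L$ this follows from Lemma \ref{lem:param}, and for $E\not\simeq L$ the leading terms of $\alpha_\theta$ and $\alpha_\chi$ cannot cancel. Hence $C=q^4|\alpha_\theta^2-\alpha_\chi^2|^2\asymp Q^4|\kappa|^2$. Together with $C(\pi)=q^2Q^2$ this gives the second assertion. \qed

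\section{Examples}\label{sec:examples}
\subsection{The ramified setting of Hu, Shu and Yin}
Take the setting of \eqref{eq:HSY}, but allow either parity of $n-l$. Then $Q=q^{n-1/2}$, $|\alpha_\chi|\le Q$ and $v(\kappa_0)=n-l+1$. By Section \ref{sec:cond}, $\kappa_0$ is a norm from the ramified field $L$. Such a norm is a square exactly when its valuation is even.

The embedding used in \cite{HSY} is $(a,b,c)=(0,\varpi^{-n},\varpi^nD)$. Here $\Delta=\kappa_0\Nm\alpha_\theta$ is a norm of valuation $2-n-l$. If $n-l$ is even, both roots in Theorem \ref{thm:B}(1) lie in $\varpi\CO^\times$ and $\varepsilon=1$, so we recover \eqref{eq:HSY}.

If $n-l$ is odd, this embedding gives $0$. But now $\kappa_0$ is a square, and we may take $a=\sqrt{\kappa_0}$ and $b=\varpi^{-n}$. Then $\Delta=0$, $v(R/b)=1$ and $v(a^2R)=2-l$. For $l\not\equiv2\bmod3$, Theorem \ref{thm:B}(2) gives
\[
I(\new,\chi)=\frac1{(q-1)\,q^{(n-l-1)/2+2\lfloor l/3\rfloor}} .
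\]
This exceeds $C(\pi\times\pi_\chi)^{-1/4}$ by a factor of order $q^{l/3}$.

\subsection{An example from the cube sum problem}
Section 4 of \cite{HSY} computes a $3$-adic integral attached to primes congruent to $4$ modulo $9$. There $F=\mathbb Q_3$, $D=-3$, $v(a)=1$ and $v(b)=-2$. With our normalization of $\psi$, we have $\alpha_\theta^2=-1/27$ and $\alpha_\chi\sqrt D=-2/3$. So $\Delta=(9-a^2)/27\in\mathbb Z_3$, and Theorem \ref{thm:B}(2) applies with $v(R)=-1$. It gives $I(\new,\chi)=3\cdot\frac12\cdot\frac13=\frac12$, the value found there.

\end{document}
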